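\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp decay condition for operator coefficients]{The sharp decay
condition for absolutely continuous spectrum of difference equations with
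operator coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which bounds $\|A_n-I\|+\|B_n\|\le\eps_{|n|}$ force a
Jacobi operator with coefficients on an infinite-dimensional Hilbert space to
have absolutely continuous spectrum. If an explicit series built from $\eps$
converges, the absolutely continuous spectrum of the discrete Laplacian is
preserved with full multiplicity. If it diverges, some potential with finite
rank values obeying the bound removes all of it. For non-increasing $\eps$ the
criterion is $\sum n\eps_n^3<\infty$, so the critical power is $2/3$. The
Deift--Killip theorem fails for the operator norm, even if $\ell^2$ is replaced
by $\ell^p$ with any $p>1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Statement of the problem}

Let $H$ be an infinite-dimensional separable complex Hilbert space, with scalar
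product linear in the first argument. Two bounded sequences of self-adjoint
operators $A_n,B_n\in\mathscr B(H)$ define the \emph{Jacobi operator}
\[
(\J u)_n=A_{n-1}u_{n-1}+B_nu_n+A_nu_{n+1}
\]
on $\ell^2(\mathbb Z,H)$. The free operator $\J_0$, with $A_n=I$ and $B_n=0$,
has purely absolutely continuous (a.c.) spectrum $[-2,2]$ of infinite
multiplicity.

Sher, Silva, Vertman and Winklmeier \cite{SSVW} develop stationary scattering
theory for $\J$ under moment conditions, the weakest of which is summability of
$\|A_n-I\|+\|B_n\|$. We ask how far this decay can be relaxed before the
scattering states, that is, the a.c.\ spectrum, can disappear. The answer is
expressed by the following quantity.

\begin{definition}
An \emph{envelope} is a sequence $\eps=\{\eps_n\}_{n\ge0}$ of non-negative
numbers. We put
\[
N_n:=1+\sum_{l=0}^n\eps_l,\qquad
Q(\eps):=\sum_{n=0}^\infty\eps_n\sum_{n\le l\le n+N_n}\eps_l .
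\]
The envelope is \emph{stable} if $\sigma_{ac}(\J)\ne\varnothing$ whenever
$\|A_n-I\|+\|B_n\|\le\eps_{|n|}$ for all $n\in\mathbb Z$.
\end{definition}

Note that $\sum\eps_n^2\le Q(\eps)\le(\sum\eps_n)^2$.

\subsection{Historical background on slowly decaying perturbations}

For scalar Schr\"odinger operators, Christ and Kiselev \cite{CK} and Remling
\cite{Rem} showed that power decay with exponent $\gamma>1/2$ preserves the
a.c.\ spectrum. Deift and Killip \cite{DK} proved that square summability
suffices, and Killip and Simon \cite{KS} gave the definitive result for Jacobi
matrices. Random and sparse potentials show that this is optimal \cite{KLS}.
The sum rule of \cite{KS} was extended to matrix coefficients in \cite{DKS}, and
recently to infinite-dimensional $H$ by Missaoui \cite{Mis}. It involves traces,
and requires the Hilbert--Schmidt norms of the coefficients to be square
summable.

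Much less is known when only the operator norm decays. This problem has been
studied mainly for $-d^2/dx^2+V(x)$ with $V(x)\in\mathscr B(H)$, as a model for
multidimensional operators; see the survey \cite{DenS}. If $\|V(\cdot)\|\in
L^2$, the a.c.\ spectrum is preserved for \emph{almost every} coupling constant;
see Laptev and Safronov \cite{LS} and the earlier work of Denisov \cite{DenP}.
The closest predecessor of this paper is Denisov's \cite{DenG}. It gives entropy
bounds and a.c.\ spectrum at a fixed coupling constant when
$\|V(x)\|=O(x^{-\gamma})$ with $\gamma>2/3$.\footnote{This exponent is quoted
from memory. None of our proofs uses \cite{DenG}.} We know of no earlier example
showing that the scalar exponent $1/2$ fails in this model.

For $-\Delta+V$ on $\mathbb R^d$, Becker and Yang \cite{BY} recently disproved
Simon's $L^2$ conjecture by focusing waves onto narrow barriers. Their
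construction uses the angular part of the Laplacian, and their barriers are
controlled in mean square over spheres. In our problem there is no angular part,
and the constraint is on the operator norm.

\subsection{Statements of the main results}

Our two theorems together show that
\[
\text{\emph{an envelope $\eps$ is stable if and only if $Q(\eps)<\infty$.}}
\]
No regularity of $\eps$ is assumed. We write $\mu_f$ for the spectral measure of
a vector $f$, and $\mu'$ for the density of the a.c.\ part of a measure $\mu$.

\subsubsection*{\underline{I. Preservation of the absolutely continuous
spectrum}} \ \medskip

\begin{theorem}\label{thm:pos}
Suppose that $Q(\eps)<\infty$ and $\|A_n-I\|+\|B_n\|\le\eps_n$ for $n\ge0$.
\begin{enumerate}
\item The a.c.\ part of $\J$ in $[-2,2]$ is unitarily equivalent to $\J_0$.
\item Assume also $A_n^{-1}\in\mathscr B(H)$ for $n\ge0$. Let $h_1,\dots,h_d\in
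H$ be linearly independent, and let $\mu$ be the $d\times d$ matrix spectral
measure of the vectors $\delta_0\otimes h_i$. Then the local Szeg\H o condition
holds:
\[
\log\det\mu'\in L^1_{\rm loc}(-2,2).
\]
\end{enumerate}
\end{theorem}

The theorem requires no compactness, and no decay as $n\to-\infty$. It is proved
in Section~\ref{sec:pos}. The proof also covers the differential equation, see
Remark~\ref{rem:cont}.

\subsubsection*{\underline{II. Destruction of the absolutely continuous
spectrum}} \ \medskip

\begin{theorem}\label{thm:neg}
Suppose that $Q(\eps)=\infty$. There are self-adjoint finite rank operators
$B_n$ with $\|B_n\|\le\eps_{|n|}$ and $\|B_n\|\to0$ as $|n|\to\infty$ such that,
with $A_n=I$,
\[
\sigma_{ess}(\J)=[-2,2],\qquad\sigma_{ac}(\J)=\varnothing .
\]
The spectrum of $\J$ in $[-2,2]$ is purely singular continuous.
\end{theorem}

This is proved in Sections~\ref{sec:mirror} and \ref{sec:neg}.

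\subsubsection*{\underline{III. Power decay and $\ell^p$ conditions}} \ \medskip

\begin{corollary}\label{cor}
\begin{enumerate}
\item A non-increasing envelope is stable if and only if
$\sum_nn\,\eps_n^3<\infty$.
\item All rearrangements of an envelope are stable if and only if
$\sum_n\eps_n<\infty$.
\end{enumerate}
\end{corollary}

Thus the decay $n^{-2/3}(\log n)^{-s}$ guarantees a.c.\ spectrum exactly when
$s>1/3$. By (2), there is a potential with $\sum\|B_n\|^p<\infty$ for every
$p>1$ and no a.c.\ spectrum. In particular, the zero-th moment condition of
\cite{SSVW} is the weakest sufficient condition on the norms which does not
depend on their order.

\medskip

We describe the mechanism. Forward scattering rotates the state of a wave in $H$
by an amount which depends on the frequency. By the time it reaches the site
$n$, frequencies at distance about $1/N_n$ can have been moved into almost
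orthogonal states. The potential can then treat them separately, and can
resonate with all of them at once over a distance of order $N_n$. The series
$Q(\eps)$ measures the total reflection obtainable in this way.

For Theorem~\ref{thm:pos} we follow Denisov \cite{DenP,DenG} in replacing the
determinant by the logarithm of the norm of a vector-valued amplitude, which is
subharmonic. The new step is an almost monotone quantity. It lets us remove the
forward scattering and estimate the $n$-th site at distance $1/N_n$ from the
spectrum with no further loss. Theorem~\ref{thm:neg} shares with \cite{BY} the
general plan of steering waves before reflecting them. It also uses
Wigner--von Neumann resonance, and the classical scheme of distant barriers and
semicontinuity \cite{Pea,SS,Sim}.

\section{Properties of the envelope condition}

For a finite set $P\subset\mathbb N_0$ we write $\eps(P)=\sum_{n\in P}\eps_n$.
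For $0<\kappa\le1$, let $\mathscr P_\kappa$ be the partition of $\mathbb N_0$
into consecutive intervals $P$ of cardinality $|P|=\lceil\kappa N_{\min
P}\rceil$.

\begin{lemma}\label{lem:Q}
Put $q_n=\eps_n\sum_{l\ge n}e^{-(l-n)/N_n}\eps_l$. Then
\[
Q(\eps)\le e\sum_nq_n\le C_\kappa\sum_{P\in\mathscr P_\kappa}\eps(P)^2\le
2C_\kappa Q(\eps).
\]
\end{lemma}

\begin{proof}
The first inequality is clear. Number the intervals from left to right. If $n\in
P_i$, $l\in P_{i+s}$ and $l\ge n$, then $l-n\ge(s-1)\kappa N_n$. Hence
\[
\sum_nq_n\le\sum_{s\ge0}e^{-\kappa(s-1)}\sum_i\eps(P_i)\eps(P_{i+s}),
\]
and Cauchy--Schwarz gives the second inequality. The third holds because $l-n\le
N_n$ when $n\le l$ lie in the same interval.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}, assuming the two theorems]
(1) If $\sum n\eps_n^3<\infty$, then $y_j=2^{2j/3}\eps_{2^j}$ is in $\ell^3$. By
monotonicity,
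\[
\tfrac12Q(\eps)\le\sum_nN_n\eps_n^2\le N_0\eps_0^2+\sum_{j\ge0}y_j^2
\Big(2^{-j/3}N_0+\sum_{i=0}^j2^{(i-j)/3}y_i\Big),
\]
which is finite by the inequalities of H\"older and Young. Conversely, let
$Q(\eps)<\infty$. Then $\eps_n\to0$, so $n\eps_n\le N_n\le n$ for large $n$. The
$n$-th term of $Q(\eps)$ is then at least $N_n\eps_n\eps_{2n}\ge n\eps_{2n}^3$.

(2) Summability implies $Q<\infty$ in any order. If $\sum\eps_n=\infty$, we
rearrange in rounds. In each round, write down the first unused term. Next set
aside finitely many unused terms, say $M$ of them, with sum at least $1$. Write
down other unused terms with sum at least $M$, followed by the $M$ terms set
aside. These last terms contribute at least $1/2$ to $Q$.
\end{proof}

\section{Preservation of the absolutely continuous spectrum}\label{sec:pos}

In this section we prove Theorem~\ref{thm:pos}. Moving the origin to the right
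deletes the first terms of $\eps$, which does not increase $Q(\eps)$. Since
$\eps\in\ell^2$, we may therefore assume that $A_n^{-1}$ exists and is uniformly
bounded for $n\ge0$.

Fix $h_1,\dots,h_d$, a compact interval $\Theta\subset(0,\pi)$ and a smooth
function $\chi\ge0$ supported in its interior. We use the parameters
\[
k=\theta+i\eta,\quad z=e^{ik},\quad\lambda=z+z^{-1},\qquad
\theta\in\Theta,\quad0<\eta\le2,
\]
so that $-\im\lambda=2\sin\theta\sinh\eta$ is comparable to $\eta$. We put
$\eta_n=1/N_n$. The constants $C,c>0$ do not depend on $n$ or $k$.

\subsection{Forward and backward amplitudes}

Let $U_n(k)\in\mathscr B(H)$ be the $(n,0)$ block of $(\J-\lambda)^{-1}$. For
$n\ge1$ define holomorphic functions $a_n,b_n$ by
\begin{equation}\label{eq:ab}
U_n=a_n+b_n,\qquad A_{n-1}U_{n-1}=z^{-1}a_n+zb_n .
\end{equation}

\begin{lemma}\label{lem:ab}
\begin{enumerate}
\item The operator $a_n$ is invertible, $\|a_n^{\pm1}\|\le C_n\eta^{-n}$, and
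$r_n:=b_na_n^{-1}$ satisfies $\|r_n\|\le C$.
\item We have
\[
\begin{bmatrix}a_{n+1}\\b_{n+1}\end{bmatrix}
=\diag(z,z^{-1})\,(I+M_n)\begin{bmatrix}a_n\\b_n\end{bmatrix}.
\]
Here $M_n=[M_n^{ij}]$ is holomorphic, with $\|M_n\|\le C\eps_n$, on a fixed
neighbourhood of $\Theta+i[0,2]$. For real $k$, the operator $I+M_n$ preserves
the form $\|a\|^2-\|b\|^2$ on $H\oplus H$.
\item For $h\in H$ we have $\sum_n\|a_nh\|^2\le
C\int|s-\lambda|^{-2}\,d\mu_{\delta_0\otimes h}(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $m_n$ be the $(n,n)$ block of the resolvent of the compression of $\J$
to $[n,\infty)$. Then $\im m_n\le0$ and
\[
U_n=-m_nA_{n-1}U_{n-1},\qquad m_n^{-1}=B_n-\lambda-A_nm_{n+1}A_n .
\]
Thus $\|m_n^{\pm1}\|\le C/\eta$. The same Schur complement formula, with one
more term for the left half-line, gives $\|U_0^{\pm1}\|\le C/\eta$. Solving
\eqref{eq:ab}, we find
\[
a_n=-\frac{z\,(m_n+z^{-1})}{z-z^{-1}}A_{n-1}U_{n-1},\qquad
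b_n=\frac{z^{-1}(m_n+z)}{z-z^{-1}}A_{n-1}U_{n-1}.
\]
Since $\im(m_n+z^{-1})\le-\sin\theta$, the inverse of $m_n+z^{-1}$ is uniformly
bounded. This gives the bounds on $a_n^{-1}$ and on
$r_n=-z^{-2}(m_n+z)(m_n+z^{-1})^{-1}$. The bound on $a_n$, and also (3), follow
from $\|a_nh\|\le C(\|U_nh\|+\|U_{n-1}h\|)$.

(2) The eigenvalue equation at the site $n$ reads
\[
\begin{bmatrix}u_{n+1}\\A_nu_n\end{bmatrix}
=\begin{bmatrix}A_n^{-1}(\lambda-B_n)&-A_n^{-1}\\A_n&0\end{bmatrix}
\begin{bmatrix}u_n\\A_{n-1}u_{n-1}\end{bmatrix}.
\]
This matrix is within $C\eps_n$ of the free one, which equals $\diag(z,z^{-1})$
in the coordinates \eqref{eq:ab}. For real $k$ it conserves $\im\langle
u_n,A_{n-1}u_{n-1}\rangle$, which in these coordinates is
$\sin\theta\,(\|a\|^2-\|b\|^2)$.
\end{proof}

\subsection{Removal of the forward scattering}

For a large $n_0$ and $n\ge n_0$ define
\[
W_{n_0}=I,\qquad W_{n+1}=(I+M_n^{11})W_n,\qquad c_n=z^{-n}W_n^{-1}a_n .
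\]

\begin{lemma}\label{lem:c}
If $n_0$ is large enough, then for $n\ge n_0$ and $0<\eta\le2\eta_n$ we have
$\|W_n^{-1}\|\le C$ and $c_{n+1}=(I+E_n)c_n$, where
\[
\|E_n\|\le\min\Big\{\frac12,\ C\eps_n\sum_{l\ge n}e^{-2\eta(l-n)}\eps_l\Big\}.
\]
\end{lemma}

\begin{proof}
Take $n_0$ so large that $\|M_n\|\le1/2$ for $n\ge n_0$. For real $k$,
conservation of the form gives $\|(I+M_n^{11})a\|^2=\|a\|^2+\|M_n^{21}a\|^2$.
Cauchy's estimate gives $\|M_n(k)-M_n(\theta)\|\le C\eta\eps_n$. Hence
\[
\|(I+M_n^{11}(k))^{\pm1}\|\le1+C\eps_n^2+C\eta\eps_n .
\]
So $W_n^{\pm1}$ and $W_{n+1}^{\pm1}$ are bounded by $Ce^{C\eta N_n}\le C$, with
constants independent of $n_0$.

Inserting the recursion into $b_{n+1}=r_{n+1}a_{n+1}$ gives
\[
M_n^{21}+(I+M_n^{22})r_n=z^2r_{n+1}(I+M_n^{11}+M_n^{12}r_n).
\]
As $r_n$ is uniformly bounded, we get $\|r_n\|\le
e^{-2\eta}\|r_{n+1}\|+C\eps_n$, and so $\|r_n\|\le C\sum_{l\ge
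n}e^{-2\eta(l-n)}\eps_l$. Finally $E_n=W_{n+1}^{-1}M_n^{12}r_nW_n$, whence
$\|E_n\|\le C\eps_n\|r_n\|$. This is at most $1/2$ for large $n_0$.
\end{proof}

\subsection{An almost monotone quantity}

The function $c_nh_1\wedge\dots\wedge c_nh_d$ is holomorphic in $k$, takes
values in a Hilbert space and does not vanish. Hence
\[
w_n(k):=\log\|c_nh_1\wedge\dots\wedge c_nh_d\|
=\tfrac12\log\det\big[\langle c_nh_i,c_nh_j\rangle\big]
\]
is smooth and subharmonic. Put
$F_n(\eta)=\int\chi(\theta)\,w_n(\theta+i\eta)\,d\theta$.

\begin{proposition}\label{prop:F}
For $n>n_0$ and $0<\eta\le\eta_n$ we have $F_n(\eta)\ge-C(1+\eta N_n^2)$.
\end{proposition}

\begin{proof}
Let $n\ge n_0$ and $\eta\le2\eta_n$. By Lemma~\ref{lem:c},
\begin{equation}\label{eq:incr}
|w_{n+1}-w_n|\le2d\|E_n\|\le C\eps_n\sum_{l\ge n}e^{-2\eta(l-n)}\eps_l .
\end{equation}
Since $\eta_n$ is non-increasing, the same bound holds at this $\eta$ for all
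indices between $n_0$ and $n$. Also $|w_{n_0}|\le C/\eta$ by
Lemma~\ref{lem:ab}(1). Summing and using $\eps\in\ell^2$, we obtain the rough
estimate
\begin{equation}\label{eq:rough}
|w_{n+1}(\theta+i\eta)|\le C/\eta,\qquad0<\eta\le2\eta_n .
\end{equation}
In this range, subharmonicity gives $F_{n+1}''\ge-\int\chi''w_{n+1}\,d\theta\ge
-C/\eta$. Define
\[
\Phi_n(\eta):=2F_n(\eta)-F_n(2\eta).
\]
Then
\begin{equation}\label{eq:mono}
\Phi_{n+1}'(\eta)=-2\int_\eta^{2\eta}F_{n+1}''(t)\,dt\le C,\qquad
0<\eta\le\eta_n .
\end{equation}
Combining this with \eqref{eq:incr} at the heights $\eta_n$ and $2\eta_n$, we
get
\[
\Phi_{n+1}(\eta_{n+1})\ge\Phi_{n+1}(\eta_n)-C(\eta_n-\eta_{n+1})
\ge\Phi_n(\eta_n)-Cq_n-C(\eta_n-\eta_{n+1}).
\]
The errors are summable by Lemma~\ref{lem:Q}, so $\Phi_n(\eta_n)\ge-C$. By
\eqref{eq:mono} again, $\Phi_n\ge-C$ on $(0,\eta_n]$ for $n>n_0$. This means
that
\[
F_n(\eta)\ge\tfrac12F_n(2\eta)-C,\qquad0<\eta\le\eta_n .
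\]
Iterate $j$ times, where $\eta_n<2^j\eta\le2\eta_n$, and apply \eqref{eq:rough}.
The result is $F_n(\eta)\ge-C-C2^{-j}/\eta_n\ge-C-C\eta/\eta_n^2$.
\end{proof}

\subsection{The local Szeg\H o condition}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $L$ be a large integer, $\eta=1/L$ and $n_0<n\le n_0+L$. By Cauchy--Schwarz,
$N_n^2\le CL$. Thus $\eta\le\eta_n$, and $F_n(\eta)\ge-C$ by
Proposition~\ref{prop:F}. Moreover $\|c_nh\|\le C\|a_nh\|$ for these $n$.
Lemma~\ref{lem:ab}(3) now gives the matrix inequality
\[
\mathsf G(k):=\int\frac{|\im\lambda|}{|s-\lambda|^2}\,d\mu(s)
\ge\frac cL\sum_{n=n_0+1}^{n_0+L}\big[\langle c_nh_i,c_nh_j\rangle\big].
\]
Since $\log\det$ is monotone and concave on positive matrices,
\[
\int\chi(\theta)\log\det\mathsf G(\theta+i/L)\,d\theta
\ge-C+\frac2L\sum_{n=n_0+1}^{n_0+L}F_n(1/L)\ge-C .
\]
As $L\to\infty$, $\lambda$ tends non-tangentially to $2\cos\theta$, so $\mathsf
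G\to\pi\mu'(2\cos\theta)$ for almost every $\theta$. The integrals
$\int_\Theta\tr\mathsf G\,d\theta$ stay bounded, so the positive parts of
$\log\det\mathsf G$ are uniformly integrable. Fatou's lemma for the negative
parts yields
\[
\int\chi(\theta)\log\det\mu'(2\cos\theta)\,d\theta>-\infty .
\]
As $\tr\mu'$ is integrable and $\Theta,\chi$ are arbitrary, (2) follows.

In particular $\mu'$ has rank $d$ almost everywhere on $[-2,2]$. Since $d$ is
arbitrary, the a.c.\ spectrum has countably infinite multiplicity almost
everywhere on this interval. This is (1).
\end{proof}

\begin{remark}\label{rem:cont}
The equation entered only through Lemma~\ref{lem:ab}. Consider
$-d^2/dx^2+V(x)$ on $L^2(\mathbb R_+,H)$ with the Dirichlet condition, where
$V=V^*$ and $\|V(x)\|\le\eps_n$ on $[n,n+1)$. Take $\lambda=k^2$ and
$\Theta\subset(0,\infty)$. Let $U(x)$ be the Weyl solution with $U(0)=I$, see
\cite{GWZ}, and define $a_n,b_n$ by $U(n)=a_n+b_n$, $U'(n)=ik(a_n-b_n)$.

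Now $U(n)$ is invertible and $U'(n)=m_nU(n)$ with $\im m_n\ge0$. So $a_n$ is
invertible and $r_n=(ik-m_n)(ik+m_n)^{-1}$ is uniformly bounded. The bounds on
$a_n^{\pm1}$ follow from $\|m_0\|\le C/\eta$ and Gronwall's inequality on
$[0,n]$. Part (2) of the lemma is variation of constants. Part (3) holds for the
measure representing $m_0$, because $\im m_0=\im\lambda\int_0^\infty U^*U\,dx$.
Hence $Q(\eps)<\infty$ implies a.c.\ spectrum of infinite multiplicity almost
everywhere on $(0,\infty)$. We prove the converse only for difference equations.
\end{remark}

\section{Construction of mirrors}\label{sec:mirror}

From now on $A_n=I$ and $Q(\eps)=\infty$. We may assume $\eps_n\to0$. Otherwise
we pass to a smaller envelope which tends to zero and is not in $\ell^2$. We fix
a compact interval $\Theta$ contained in $(0,\pi/2)$ or in $(\pi/2,\pi)$, and
write
\[
\phi=\phi(\theta)=\frac1{2\sin\theta},\qquad R(t)=\diag(e^{it},e^{-it}).
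\]
In this section the constants $C,c$ depend only on $\Theta$.

\subsection{Transfer matrices and reflection}

Let $\{B_n\}$ be a finitely supported self-adjoint potential acting on a Hilbert
space $K$. For a solution of $u_{n+1}+u_{n-1}+B_nu_n=2\cos\theta\,u_n$, define
$Y_n=(Y_n^+,Y_n^-)\in K\oplus K$ by
\begin{equation}\label{eq:Y}
u_l=e^{il\theta}Y_n^++e^{-il\theta}Y_n^-,\qquad l=n-1,\ n.
\end{equation}
The equation becomes
\begin{equation}\label{eq:X}
Y_{n+1}=(I+X_n)Y_n,\qquad
X_n=i\phi\begin{bmatrix}B_n&e^{-2in\theta}B_n\\-e^{2in\theta}B_n&-B_n\end{bmatrix}.
\end{equation}
The \emph{transfer matrix} $T=[T_{ij}]$ is the product of the $I+X_n$, with
larger $n$ to the left. As in Lemma~\ref{lem:ab}, it preserves
$\|Y^+\|^2-\|Y^-\|^2$. In particular $T_{22}^*T_{22}\ge I$.

If $\dim K<\infty$, define the \emph{reflection operator}
$r=r(\theta)=-T_{22}^{-1}T_{21}$. Thus $(TY)^-=0$ if and only if $Y^-=rY^+$, and
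\begin{equation}\label{eq:r}
\|r\|\le1,\qquad\|Y^--rY^+\|=\|T_{22}^{-1}(TY)^-\|\le\|TY\| .
\end{equation}
Our goal is a potential which, at most energies, reflects one fixed state almost
completely back into itself.

\begin{proposition}\label{prop:mirror}
Let $n_0\in\mathbb N$ and $\delta>0$. There are a finite-dimensional space $K$,
a unit vector $\ee\in K$ and a self-adjoint potential on $K$, finitely supported
in $n>n_0$ and with $\|B_n\|\le\eps_n$, such that
\[
\min_{|\zeta|=1}\|r(\theta)\ee-\zeta\ee\|<\delta
\]
for all $\theta\in\Theta$ outside a set of measure less than $\delta$.
\end{proposition}

We call such a potential a \emph{$\delta$-mirror}. It suffices to find a
potential with the same support and norm restrictions on a separable space $K$,
with the following property. Outside a set of $\theta$ of measure less than
$\delta$, there are $\ee'\in K$ and $|\zeta|=1$, depending on $\theta$, with
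\begin{equation}\label{eq:goal}
2\|\ee-\ee'\|+\|T(\ee',\zeta\ee')\|<\delta .
\end{equation}
Indeed, compress the $B_n$ to finite-dimensional subspaces which contain $\ee$
and increase to $K$. The transfer matrices converge strongly, so for each good
$\theta$ the inequality \eqref{eq:goal} eventually holds for the compressed
potential. Extend its $r$ by zero to $K$. The outer inequality in \eqref{eq:r}
remains true, and gives $\|r\ee-\zeta\ee\|<\delta$.

\subsection{Two lemmas on scalar potentials}

For $K=\mathbb C$, transfer matrices belong to the group $SU(1,1)$ of matrices
\[
g=\begin{bmatrix}\bar\alpha&\bar\gamma\\\gamma&\alpha\end{bmatrix},\qquad
|\alpha|^2-|\gamma|^2=1 .
\]
We write $\alpha=\alpha(g)$, and note that
\begin{equation}\label{eq:contract}
\min_{|\zeta|=1}\|g(1,\zeta)\|=\sqrt2\,(|\alpha|-|\gamma|)\le\sqrt2/|\alpha(g)| .
\end{equation}
The first lemma is a local form of the $\ell^2$ sum rule. Its proof uses the
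regularized determinant as in \cite{KS} and Killip's triangle \cite{Kil}.

\begin{lemma}\label{lem:scalar}
Let $\beta$ be a real finitely supported potential with $\sigma=\sum\beta_n^2$.
Write its transfer matrix as $T=R(\phi\sum\beta_n)(I+\Xi)$. Then
\[
\int_\Theta\min\{1,\|\Xi\|^2\}\,d\theta\le C\sigma .
\]
\end{lemma}

\begin{proof}
We may assume $0<\sigma\le1$. Replace $\theta$ in \eqref{eq:X} by
$k=\theta+i\eta$, and put $G_t=(J_0+t\beta-2\cos k)^{-1}$, where $J_0$ is the
scalar free operator. The kernel of $G_0$ is $-i\phi e^{ik|n-l|}$. We have
$\alpha(T)=\det(I+\beta G_0)$. Indeed, both sides are affine in each $\beta_n$,
and on both sides the coefficient of $\beta_{n_1}\cdots\beta_{n_s}$,
$n_1<\dots<n_s$, is $(-i\phi)^s\prod_{j<s}(1-e^{2ik(n_{j+1}-n_j)})$.

The $t$-derivative of $\log\det(I+t\beta G_0)$ is $\tr\beta G_t$. By the
resolvent identity,
\[
\alpha(T)e^{i\phi\sum\beta_n}=e^F,\qquad
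F(k):=-\int_0^1t\,\tr(\beta G_t\beta G_0)\,dt .
\]
Let $\mathcal T$ be the triangle in the upper half-plane with base angles
$\pi/8$ and base $[\theta_1,\theta_2]\subset(0,\pi)$, where
$\Theta\subset(\theta_1,\theta_2)$. In $\mathcal T$ the function $F$ is
holomorphic and $|F|\le C\sigma/\eta^2$. On the base $|\alpha(T)|\ge1$, so $F$
extends continuously to it with $\re F\ge0$.

The function $(k-\theta_1)^{-2}+(k-\theta_2)^{-2}$ has positive real part in
$\mathcal T$. This real part is at least $c/\eta^2$ on the slanted sides and
tends to $+\infty$ at $\theta_1,\theta_2$. By the minimum principle, for a
suitable $C$ the function
\[
\Psi=F+C\sigma\big((k-\theta_1)^{-2}+(k-\theta_2)^{-2}\big)
\]
has $\re\Psi\ge0$ in $\mathcal T$. Therefore
\[
\re\frac\Psi{1+\Psi}=\frac{\re\Psi+|\Psi|^2}{|1+\Psi|^2}
\ge\frac13\min\{1,\re\Psi+|\Psi|^2\}.
\]
The left side is bounded and harmonic, and is at most $C\sigma$ at a fixed
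interior point. The harmonic measure at that point dominates $c\,d\theta$ on
$\Theta$, and $|\Psi-F|\le C\sigma$ on $\Theta$. So $\int_\Theta\min\{1,\re
F+|F|^2\}\,d\theta\le C\sigma$. This proves the lemma, because $I+\Xi\in
SU(1,1)$ and $\alpha(I+\Xi)=e^F$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $g_1,\dots,g_M\in SU(1,1)$ and $S=\sum\log|\alpha(g_j)|>0$. If
$t_1,\dots,t_M$ are independent and uniformly distributed modulo $\pi$, then
\[
\big|\alpha\big(g_MR(t_M)\cdots g_1R(t_1)\big)\big|\ge e^{S/2}
\]
with probability at least $1-8/S$.
\end{lemma}

\begin{proof}
Multiplying out, we find
\[
\log|\alpha(gR(t)g')|=\log|\alpha(g)|+\log|\alpha(g')|+\log|1+\varrho e^{2it}|,
\]
where $\varrho$ does not depend on $t$ and
$|\varrho|^2\le1-|\alpha(g)|^{-2}\le2\log|\alpha(g)|$. For uniform $t$ the last
term has mean zero and variance
$\frac12\sum_{j\ge1}|\varrho|^{2j}/j^2\le|\varrho|^2$. So $\log|\alpha|$ of the
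product is $S$ plus a sum of martingale differences of total variance at most
$2S$. Apply Chebyshev's inequality.
\end{proof}

\subsection{Envelopes which are not square summable}

In this case scalar potentials suffice.

\begin{proof}[Proof of Proposition~\ref{prop:mirror} for $\eps\notin\ell^2$]
Let $0<\sigma_0\le1$. Arbitrarily far to the right there are finitely many
$0\le\beta_n\le\eps_n$ with $\sum\beta_n^2=\sigma_0$. Let $g$ be the transfer
matrix of $\pm\beta_n$, with independent fair signs. Distinct products of signs
are orthogonal. Hence $\E\|g\|^2\le C$, and the entry $\gamma$ of $g$ satisfies
\[
\E|\gamma-\gamma_1|^2\le C\sigma_0^2,\qquad
\gamma_1:=-i\phi\sum\pm\beta_ne^{2in\theta}.
\]
We have $\E|\gamma_1|^2=\phi^2\sigma_0$ and
$\E|\gamma_1|^4\le3\phi^4\sigma_0^2$. By the Paley--Zygmund inequality we can
fix a small $\sigma_0$ such that, for each $\theta\in\Theta$, we have
$\log|\alpha(g)|\ge c$ with probability at least $c$.

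Take $M$ independent groups of this kind, one after another, with transfer
matrices $g_j$. In front of the $j$-th group insert an interval $P_j$ carrying
the potential $y_jM^2\eps_n/\eps(P_j)$. Here the $y_j$ are independent and
uniform on $[0,1]$, and $\eps(P_j)\ge M^2$. Modulo $\pi$, the law of $(\phi
M^2y_j)_{j\le M}$ is within $C/M$ of the uniform law in total variation. By
Chebyshev's inequality for $S$ and Lemma~\ref{lem:growth}, the product
\[
g_MR(\phi M^2y_M)\cdots g_1R(\phi M^2y_1)
\]
has $|\alpha|\ge e^{cM}$ with probability at least $1-C/M$.

Keep $M$ fixed and let all $\eps(P_j)\to\infty$. The $\ell^2$ norms of the
inserted potentials tend to zero. By Lemma~\ref{lem:scalar} and $\E\|g_j\|^2\le
C$, the difference between $T$ and the above product tends to zero in measure,
with respect to $d\theta$ times probability. Taking $M$ large, we obtain
\eqref{eq:goal} with $\ee=\ee'=1$ for some realization, by \eqref{eq:contract}
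and Fubini's theorem.
\end{proof}

\subsection{Prisms}

A prism records the frequency of a wave in its state in $K$. Fix a real even
function $e_0\in C_c^\infty(-1,1)$ with $\int e_0^2=1$, and put
$e_*(x,y)=e_0(x)e_0(y)$. We write $\langle\,\cdot\,\rangle$ for the average with
respect to $e_*^2\,dx\,dy$.

Let $L\ge1$. Let $P'$ and $P''$ be adjacent intervals, in this order, with
\[
\eps(P'),\ \eps(P'')\ge L,\qquad\sigma:=\sum_{n\in P'\cup P''}\eps_n^2\le1 .
\]
The \emph{prism} of strength $L$ is the potential on $L^2(\mathbb R^2)$ given by
multiplication with
\[
y\sqrt L\,\frac{\eps_n}{\eps(P')}\quad(n\in P'),\qquad
xL\,\frac{\eps_n}{\eps(P'')}\quad(n\in P'')
\]
on $[-1,1]^2$, and with zero elsewhere. Its transfer matrix is multiplication by
a function $T(x,y)\in SU(1,1)$. The weak first part serves to average out the
backscattering of the second.

\begin{lemma}\label{lem:prism}
There are a set $\mathcal G\subset[-1,1]^2$ and numbers $\psi\in\mathbb R$,
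$\tau\ge0$, depending measurably on $\theta\in\Theta$, such that
\[
\one_{\mathcal G}\,T=R\big(\phi(Lx+\sqrt Ly)+\psi\big)(I+D),
\]
where the matrix function $D(x,y)$ is bounded and
\[
\langle1-\one_{\mathcal G}\rangle+\|\langle D\rangle\|+\langle\|D\|^2\rangle\le
C\tau,\qquad\int_\Theta\tau\,d\theta\le C(\sigma+L^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $\Xi'(y)$ and $\Xi''(x)$ be the matrices of Lemma~\ref{lem:scalar} for the
two parts. On the square,
\[
T=R\big(\phi(Lx+\sqrt Ly)\big)(I+\widetilde\Xi)(I+\Xi'),\qquad
\widetilde\Xi=R(-\phi\sqrt Ly)\,\Xi''\,R(\phi\sqrt Ly).
\]
Let $\mathcal G''=\{\|\Xi''\|\le1\}$ and $\mathcal G=\mathcal
G''\cap\{\|\Xi'\|\le1\}$, and put
\[
\tau=\langle\min\{1,\|\Xi'\|\}\rangle+\langle\min\{1,\|\Xi''\|^2\}\rangle+L^{-1/2}.
\]
The two potentials have squared $\ell^2$ norms at most $1/L$ and $\sigma$.
Lemma~\ref{lem:scalar} and Cauchy--Schwarz give the bound on $\int\tau$. Clearly
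$\langle1-\one_{\mathcal G}\rangle\le\tau$ and
\begin{equation}\label{eq:avg}
\langle\one_{\mathcal G}(I+\widetilde\Xi)(I+\Xi')\rangle
=I+\langle\one_{\mathcal G''}\widetilde\Xi\rangle+O(\tau).
\end{equation}

The off-diagonal entries of $\langle\one_{\mathcal G''}\widetilde\Xi\rangle$
contain the factor $\int e_0(y)^2e^{\pm2i\phi\sqrt Ly}dy=O(L^{-1/2})$. Its
diagonal entries are $\langle\one_{\mathcal G''}\Xi''_{11}\rangle$ and the
conjugate of this number. Since $I+\Xi''\in SU(1,1)$, we have
$2\re\Xi''_{11}=|\Xi''_{21}|^2-|\Xi''_{11}|^2$. Hence $\langle\one_{\mathcal
G''}\Xi''_{11}\rangle=i\psi+O(\tau)$ with $\psi$ real and $\psi^2\le\tau$. Thus
\eqref{eq:avg} equals $R(\psi)+O(\tau)$, and
\[
D=\one_{\mathcal G}R(-\psi)(I+\widetilde\Xi)(I+\Xi')-I
\]
has the required properties.
\end{proof}

\subsection{Gratings}

A grating reads the recorded frequency and resonates with it. Since $\phi'\ne0$
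on $\Theta$, there is a Lipschitz function $\vartheta:\mathbb R\to\mathbb R$
with $\vartheta(\phi(\theta))=\theta$ on $\Theta$.

Let $p$ be a self-adjoint operator and $\Pi$ a self-adjoint unitary operator on
$K$. Let $0<\kappa\le1$, let $P$ be an interval with $|P|\le17\kappa L$, and put
$n_P=\min P$. Let $0\le\beta_n\le\eps_n/2$ for $n\in P$, with
$m:=\sum\beta_n\le\kappa$. The \emph{grating} is the random potential on $P$
given by
\begin{gather*}
B_n=\beta_n\big(\omega\,\Pi f_n(p/L)+\bar\omega\,f_n(p/L)^*\,\Pi\big),\\
f_n(t)=\min\{1,2\max\{t,0\}\}\,e^{-2i(n-n_P)\vartheta(t)},
\end{gather*}
where $\omega$ is uniform on the unit circle. It does not depend on $\theta$,
and $\|B_n\|\le\eps_n$. Put
\[
\rho(\theta)=\kappa m+\max_{P'}\Big|\sum_{n\in P'}\beta_ne^{2in\theta}\Big|,
\]
where $P'$ runs over the subintervals of $P$.

\begin{lemma}\label{lem:grating}
Fix $\theta\in\Theta$. Let $v_\pm\in K$ be non-random unit vectors with
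\[
\|(p\mp\phi L)v_\pm\|\le\|e_0'\|,\qquad\Pi v_+=\nu v_-,\quad|\nu|=1 .
\]
Define $V:\mathbb C^2\to K\oplus K$ by $V\xi=(\xi_1v_+,\xi_2v_-)$, and put
\[
\Gamma=\phi\begin{bmatrix}0&i\overline{\omega'}\\-i\omega'&0\end{bmatrix},\quad
\omega'=\omega\nu e^{2in_P\theta},\qquad\mathcal R=TV-Ve^{m\Gamma},
\]
where $T$ is the transfer matrix of the grating. Then
\begin{equation}\label{eq:grating}
\|\E\,T^*T\|\le1+Cm^2,\qquad\|\mathcal R\|\le C\rho,\qquad
\|\E\,T^*\mathcal R\|\le Cm\rho .
\end{equation}
Moreover, $\int_\Theta\rho^2\,d\theta\le C\kappa^2m^2+C(m\sum\beta_n^2)^{2/3}$.
\end{lemma}

\begin{proof}
The Lipschitz constant of $f_n$ is at most $C|P|$. By the spectral theorem,
$\|f_n(p/L)v_\pm-f_n(\pm\phi)v_\pm\|\le C\kappa$, and likewise for the adjoint.
Since $\phi\ge1/2$, we have $f_n(\phi)=e^{-2i(n-n_P)\theta}$ and $f_n(-\phi)=0$.
Therefore
\[
B_nv_+=\beta_n\omega'e^{-2in\theta}v_-+O(\kappa\beta_n),\qquad
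B_nv_-=\beta_n\overline{\omega'}e^{2in\theta}v_++O(\kappa\beta_n).
\]
By \eqref{eq:X}, for unit vectors $\xi$,
\[
X_nV\xi=\beta_nV\Gamma\xi+i\phi\beta_n
\big(\omega'e^{-2in\theta}\xi_1v_-,\ -\overline{\omega'}e^{2in\theta}\xi_2v_+\big)
+O(\kappa\beta_n).
\]
Consequently, for each subinterval $P'$,
\begin{equation}\label{eq:first}
\sum_{n\in P'}(X_nV-\beta_nV\Gamma)=O(\rho).
\end{equation}
We apply this first to the sum over $n$ and then to the sum over $l$:
\[
\sum_{n<l}X_lX_nV=\sum_n\beta_n\sum_{l>n}X_lV\Gamma+O(m\rho)
=\sum_{n<l}\beta_n\beta_lV\Gamma^2+O(m\rho).
\]
As $\beta_n\le\rho$, the right side equals $\frac12m^2V\Gamma^2+O(m\rho)$. The
terms of order three and higher in $T$ and in $e^{m\Gamma}$ are $O(m^3)$, and
$m^3\le\kappa m^2\le m\rho$. So
\[
\mathcal R=\sum_{n\in P}(X_nV-\beta_nV\Gamma)+O(m\rho),\qquad
T=I+\sum_{n\in P}X_n+O(m^2).
\]
Both sums have mean zero, and their norms are $O(\rho)$ and $O(m)$. This proves
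\eqref{eq:grating}.

The partial sums $s_l=\sum_{n\le l}\beta_ne^{2in\theta}$ satisfy
\[
\max_l|s_l|^3\le3\sum_n\beta_n(|s_{n-1}|^2+|s_n|^2).
\]
By Parseval's identity, $\int_0^\pi\max_l|s_l|^3d\theta\le6\pi m\sum\beta_n^2$.
The last claim follows from H\"older's inequality.
\end{proof}

\subsection{Square summable envelopes}

\begin{proof}[Proof of Proposition~\ref{prop:mirror} for $\eps\in\ell^2$]
We use three parameters, which will be chosen in this order: a large $\Lambda$,
a small $\kappa$ and a large $j_0$.
\medskip

\noindent\textbf{Step 1 $-$ Placing the prisms and gratings.}
\medskip

\noindent Since $Q(\eps)=\infty$, we have $N_n\to\infty$. Let $S_j$ be the union
of the intervals $P\in\mathscr P_\kappa$ with $2^j\le N_{\min P}<2^{j+1}$. As
$\eps_n\to0$, we have $\eps(P)=o(N_{\min P})$, and hence
$\eps(S_j)=2^j(1+o(1))$. Put $L_j=2^{j-3}$. If $j_0$ is large, then for $j\ge
j_0$:
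\begin{itemize}
\item $S_{j-1}$ lies to the right of $n_0$ and splits into two intervals
$P',P''$ with $\eps(P'),\eps(P'')\ge L_j$;
\item each $P\in\mathscr P_\kappa$ contained in $S_j$ has $|P|\le17\kappa L_j$.
\end{itemize}
Also $\sigma:=\sum_{n\ge\min S_{j_0-1}}\eps_n^2$ tends to zero as
$j_0\to\infty$, and we assume $\sigma\le1$.

By Lemma~\ref{lem:Q}, $\sum_P\min\{\kappa,\eps(P)/2\}^2=\infty$. So there are a
finite set $\mathcal I$ of integers $j\ge j_0$, all of the same parity, and
numbers $m_P$ for $P\subset S_j$, $j\in\mathcal I$, such that
\[
0\le m_P\le\min\{\kappa,\eps(P)/2\},\qquad\sum m_P^2=\Lambda .
\]

Let $K=\bigotimes_{j\in\mathcal I}L^2(\mathbb R^2)$, with variables $(x_j,y_j)$,
and let $\ee=\bigotimes e_*$. For $j\in\mathcal I$, put on $S_{j-1}$ a prism of
strength $L_j$ in the variables $(x_j,y_j)$. On each $P\subset S_j$ put a
grating with
\[
m=m_P,\qquad L=L_j,\qquad p=-i\partial/\partial x_j,\qquad\Pi=\Pi_j,
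\]
where $\Pi_j$ changes the signs of all variables with index at most $j$. The
phases $\omega$ of the gratings are independent. By the parity condition these
\emph{elements} have disjoint supports. We number them from left to right, and
denote their transfer matrices by $T_s$.
\medskip

\noindent\textbf{Step 2 $-$ Comparison with a product of $2\times2$ matrices.}
\medskip

\noindent Fix $\theta\in\Theta$. Let $\mathcal G_j,\psi_j,\tau_j,D_j$ be given
by Lemma~\ref{lem:prism}, and put
\[
\ee'=\ee\prod_j\one_{\mathcal G_j},\qquad
t(\theta)=\sum_j\tau_j+\sum_P\rho_P^2 .
\]
Then $\|\ee-\ee'\|^2\le Ct(\theta)$. Let $\widetilde T_s=\one_{\mathcal G_j}T_s$
for the prism with index $j$, and $\widetilde T_s=T_s$ for a grating. The
function $\one_{\mathcal G_j}$ commutes with all elements to the left of its
prism, since they act on other variables. Hence, with $\mathcal
E\xi=(\xi_1\ee,\xi_2\ee)$,
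\begin{equation}\label{eq:cut}
T(\xi_1\ee',\xi_2\ee')=\cdots\widetilde T_2\widetilde T_1\mathcal E\xi .
\end{equation}

Let $\mathcal U_j$ be the unitary operator of multiplication by $R(\varphi_j)$,
where
\[
\varphi_j=\sum_{l\in\mathcal I,\ l\le j}\big(\phi(L_lx_l+\sqrt{L_l}\,y_l)+\psi_l\big).
\]
The vectors $v_\pm=e^{\pm i\varphi_j}\ee$ satisfy the hypotheses of
Lemma~\ref{lem:grating} for the gratings in $S_j$, with $\nu=\exp(2i\sum_{l\le
j}\psi_l)$ and $V=\mathcal U_j\mathcal E$.

Fix a unit vector $\xi^{(0)}\in\mathbb C^2$. Put $\xi^{(s)}=\xi^{(s-1)}$ if the
element $s$ is a prism, and $\xi^{(s)}=e^{m_P\Gamma_P}\xi^{(s-1)}$ if it is the
grating on $P$. Since $\Gamma_P$ is Hermitian and
$\E\,e^{2m_P\Gamma_P}=\cosh(2\phi m_P)I$, we have $\E\|\xi^{(s)}\|^2\le
e^{C\Lambda}$. If the element $s$ belongs to the index $j$, define
\[
Z_s=\mathcal U_j^{-1}\widetilde T_s\cdots\widetilde T_1\mathcal E\xi^{(0)},\qquad
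\Delta_s=Z_s-\mathcal E\xi^{(s)} .
\]
We start from $Z_0=\mathcal E\xi^{(0)}$ and $\Delta_0=0$.

Suppose that the element $s$ is a prism. Then
\[
\Delta_s=\Delta_{s-1}+\mathcal U_{j-1}^{-1}D_j\,\mathcal U_{j-1}Z_{s-1}.
\]
The vectors $\Delta_{s-1}$ and $Z_{s-1}$ depend on $(x_j,y_j)$ only through the
factor $e_*(x_j,y_j)$, and $\mathcal U_{j-1}$ does not depend on these
variables. We integrate over them first. Lemma~\ref{lem:prism} gives
\begin{align*}
\|\Delta_s\|^2&\le\|\Delta_{s-1}\|^2
+C\tau_j\big(\|\Delta_{s-1}\|\|Z_{s-1}\|+\|Z_{s-1}\|^2\big)\\
&\le(1+C\tau_j)\|\Delta_{s-1}\|^2+C\tau_j\|\xi^{(s-1)}\|^2 .
\end{align*}

Suppose that the element $s$ is the grating on $P$. Then
\[
\mathcal U_j\Delta_s=T_s\,\mathcal U_j\Delta_{s-1}+\mathcal R_P\,\xi^{(s-1)} .
\]
The phase of this grating is independent of $\Delta_{s-1}$ and $\xi^{(s-1)}$. By
\eqref{eq:grating},
\[
\E\|\Delta_s\|^2\le(1+Cm_P^2)\,\E\|\Delta_{s-1}\|^2+C\rho_P^2\,\E\|\xi^{(s-1)}\|^2 .
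\]

Iterating these two estimates, we find for the error $\Delta$ after the last
element
\begin{equation}\label{eq:Delta}
\E\|\Delta\|^2\le Ce^{C(\Lambda+t(\theta))}\,t(\theta).
\end{equation}
By Lemmas~\ref{lem:prism} and \ref{lem:grating} and H\"older's inequality,
\begin{equation}\label{eq:t}
\int_\Theta t(\theta)\,d\theta\le
C\big(\sigma+2^{-j_0/2}+\kappa^2\Lambda+\Lambda^{1/3}\sigma^{2/3}\big).
\end{equation}
\medskip

\noindent\textbf{Step 3 $-$ Choice of the parameters.}
\medskip

\noindent Let $g$ be the ordered product of the matrices $e^{m_P\Gamma_P}$. Each
factor has the form $R(-t_P)g_PR(t_P)$, where $g_P\in SU(1,1)$ is not random,
$\alpha(g_P)=\cosh(\phi m_P)$, and the $t_P$ are independent and uniform modulo
$\pi$. The successive differences of the $t_P$ have the same joint law. So
Lemma~\ref{lem:growth} applies with $S\ge c\Lambda$. By \eqref{eq:contract},
with probability at least $1-C/\Lambda$ there is a unimodular $\zeta$ with
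$\|g(1,\zeta)\|\le\sqrt2e^{-c\Lambda}$.

Let $\Delta^1,\Delta^2$ be the errors for $\xi^{(0)}=(1,0)$ and $(0,1)$. By
\eqref{eq:cut} and linearity,
\[
\|T(\ee',\zeta\ee')\|\le\|g(1,\zeta)\|+\|\Delta^1\|+\|\Delta^2\| .
\]
Fix $\Lambda$ so large that $C/\Lambda$ and $\sqrt2e^{-c\Lambda}$ are less than
$\delta/10$. By choosing $\kappa$ and then $j_0$, we make \eqref{eq:t} as small
as we wish. By \eqref{eq:Delta}, the norms of $\Delta^1$, $\Delta^2$ and
$\ee-\ee'$ then become arbitrarily small in measure, with respect to $d\theta$
times probability. So \eqref{eq:goal} holds outside a set of product measure
less than $\delta$. Fubini's theorem provides a suitable realization.
\end{proof}

\section{Absence of absolutely continuous spectrum}\label{sec:neg}

For a finite measure $\mu$, and $\Theta$ as in Section~\ref{sec:mirror}, put
\[
\mathsf a_\Theta(\mu)=\int_{2\cos\Theta}\min\{1,\mu'(E)\}\,dE,\qquad
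\mathsf p(\mu)=\max_{E\in[-2,2]}\mu(\{E\}).
\]
Both functionals are upper semicontinuous under weak convergence. For $\mathsf
p$ this follows from compactness of $[-2,2]$. For $\mathsf a_\Theta$ it follows
from
\[
\mathsf a_\Theta(\mu)=\inf\Big\{\int g\,d\mu+\int_{2\cos\Theta}(1-g)\,dE:\
g\in C(\mathbb R,[0,1])\Big\}.
\]

\subsection{Enclosing a potential between two mirrors}

A mirror leaks a little into other states, and these might be at resonance. We
rule this out by spectral averaging. For a matrix $\mathcal A$ with $\im\mathcal
A>0$ and $y\in\mathbb R$, put
\[
[v]_y:=\|(\im\mathcal A)^{1/2}(y+\mathcal A)^{-1}v\| .
\]
Then $[v]_y^2=-\im\langle(y+\mathcal A)^{-1}v,v\rangle$, and a contour integral
in the upper half-plane gives the standard identity
\begin{equation}\label{eq:sa}
\int_{\mathbb R}[v]_y^2\,dy=\pi\|v\|^2 .
\end{equation}

Call a self-adjoint potential \emph{admissible} if it is finitely supported,
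acts on a finite-dimensional space, and $\|B_n\|\le\eps_{|n|}$. When we enlarge
the space, we extend the $B_n$ by zero.

\begin{proposition}\label{prop:step}
Let $B^0$ be an admissible potential on $H_0$, and let $\mathcal F$ be a finite
set of finitely supported vectors in $\ell^2(\mathbb Z,H_0)$. Let
$n_*\in\mathbb N$ and $\delta_*>0$. There is an admissible potential $B$ on a
space $H_1\supsetneq H_0$ such that $B_n=B_n^0$ for $|n|\le n_*$ and $\mathsf
a_\Theta(\mu_f)<\delta_*$ for all $f\in\mathcal F$.
\end{proposition}

\begin{proof}
\textbf{Step 1 $-$ A formula for the spectral density.}
\medskip

\noindent Choose $n_0>n_*+1$ with $\eps_{n_0}>0$, such that $B^0$ and all
$f\in\mathcal F$ are supported in $|n|<n_0$. Take a $\delta$-mirror $B^1$ on
$K$, supported in $n>n_0$. We may assume $\dim K\ge2$. Put $H_1=H_0\otimes K$,
identify $H_0$ with $H_0\otimes\ee$, and for $|y|\le\eps_{n_0}$ define
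\[
B_n=B_n^0\quad(|n|<n_0),\qquad B_{\pm n_0}=yI,\qquad
B_n=I\otimes B^1_{|n|}\quad(|n|>n_0).
\]

Let $\J_{\rm in}$ be the compression of $\J$ to $|n|<n_0$. It is the direct sum
of its part in $H_0$ and of copies of a free scalar matrix. So its spectrum lies
in a finite set which does not depend on the mirror. Let $\Theta'$ be obtained
from $\Theta$ by deleting a small neighbourhood of the corresponding values of
$\theta$. In the rest of the proof $\theta\in\Theta'$ and $E=2\cos\theta$.
Constants may depend on $B^0,\mathcal F,n_0,\Theta'$, but not on the mirror or
on $\delta$.

Consider the $K$-valued solutions $\{u_n\}_{n\ge n_0}$ for the mirror which have
$Y_n^-=0$ for large $n$. For a non-zero solution of this kind, conservation of
the form gives $\im\langle u_{n_0+1},u_{n_0}\rangle>0$. Hence $u_{n_0+1}=\mathsf
W u_{n_0}$ for a matrix $\mathsf W$ with $\im\mathsf W>0$. By continuity of the
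transfer matrix in $k$, $\mathsf W$ is the limit as $\eta\to0$ of the function
$-m_{n_0+1}$ of the mirror, in the notation of Lemma~\ref{lem:ab}.

Let $\iota$ place the two components of a vector in $H_1^2=H_0^2\otimes K$ at
the sites $\pm(n_0-1)$. Define
\[
\Sigma=E+\iota^*(\J_{\rm in}-E)^{-1}\iota,\qquad
\mathcal A=-\Sigma+I\otimes\mathsf W,\qquad
v_f=\iota^*(\J_{\rm in}-E)^{-1}f .
\]
The operator $\Sigma$ is self-adjoint and leaves $H_0^2\otimes\ee$ invariant.
The vector $v_f$ lies in this subspace, and $\|\Sigma\|+\|v_f\|\le C$. Taking
the Schur complement onto the sites $\pm n_0$, we get
\[
\langle(\J-E+i0)^{-1}f,f\rangle=\langle(\J_{\rm in}-E)^{-1}f,f\rangle
+\langle(y+\mathcal A)^{-1}v_f,v_f\rangle .
\]
Therefore $\pi\mu_f'(E)=[v_f]_y^2$.
\medskip

\noindent\textbf{Step 2 $-$ Averaging over $y$.}
\medskip

\noindent Let $\theta$ be such that $\|r\ee-\zeta\ee\|<\delta$ for a unimodular
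$\zeta$. Let $u$ be the solution with $Y_{n_0+1}=(\ee,r\ee)$. Then
$u_{n_0+1}=\mathsf Wu_{n_0}$, and by \eqref{eq:Y}, for $l=0,1$,
\[
\|u_{n_0+l}-s_l\ee\|<\delta,\qquad
s_l=e^{i(n_0+l)\theta}+\zeta e^{-i(n_0+l)\theta}.
\]
Here $s_1\bar s_0$ is real and $|s_0|+|s_1|\ge2\sin\theta$.

Let $h\otimes\ee$ be a unit eigenvector of $\Sigma$ with eigenvalue $y_1$. Then
\[
(y+\mathcal A)(h\otimes u_{n_0})=\big((y-y_1)s_0+s_1\big)\,h\otimes\ee+d_0+yd_1,
\]
where $d_0,d_1$ do not depend on $y$ and have norm at most $C\delta$. The value
of $[\,\cdot\,]_y^2$ on the left side is $\im\langle u_{n_0+1},u_{n_0}\rangle\le
C\delta$. Applying \eqref{eq:sa} to $d_0$ and $d_1$, we obtain
\[
\int_{|y|\le\eps_{n_0}}|(y-y_1)s_0+s_1|^2\,[h\otimes\ee]_y^2\,dy\le C\delta .
\]
Since $|y_1|\le C$, the set of $|y|\le\eps_{n_0}$ with
$|(y-y_1)s_0+s_1|<\delta^{1/4}$ has measure at most $C\delta^{1/4}$. Expanding
$v_f$ in $2\dim H_0$ orthonormal eigenvectors of this kind, we conclude that
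\[
\int_{|y|\le\eps_{n_0}}\min\{1,\mu_f'(E)\}\,dy\le C\delta^{1/4}.
\]
Hence the mean over $y$ of $\sum_{f\in\mathcal F}\mathsf a_\Theta(\mu_f)$ is at
most
\[
2|\mathcal F|\big(|\Theta\setminus\Theta'|+\delta\big)+C\delta^{1/4}.
\]
We choose $\Theta'$ and then $\delta$ so that this is less than $\delta_*$, and
finally choose $y$.
\end{proof}

\subsection{Construction of the potential}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Let $\Theta_1,\Theta_2,\dots$ be compact intervals with union
$(0,\pi)\setminus\{\pi/2\}$, each of which occurs infinitely often in the list.
We construct admissible potentials $B^{(i)}$ on spaces $H_0\subsetneq
H_1\subsetneq\cdots$ with nested orthonormal bases, and integers $n_0<n_1<\cdots$.
We start with $H_0=\mathbb C$, $B^{(0)}=0$ and $n_0=1$.

At the $i$-th step let $\mathcal F_i$ consist of the vectors $\delta_n\otimes h$
with $|n|\le i$ and $h$ in the basis of $H_{i-1}$. Proposition~\ref{prop:step}
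gives $B^{(i)}$, equal to $B^{(i-1)}$ for $|n|\le n_{i-1}$, such that
\begin{equation}\label{eq:final}
\mathsf a_{\Theta_i}(\mu_f)+\mathsf p(\mu_f)<1/i,\qquad f\in\mathcal F_i .
\end{equation}
Here $\mathsf p(\mu_f)=0$, because a finitely supported potential produces no
eigenvalues in $[-2,2]$.

For $f\in\mathcal F_i$, the $l$-th moment of $\mu_f$ depends only on the $B_n$
with $|n|\le i+l$. All our spectral measures are supported in one compact
interval. By upper semicontinuity there is therefore an $n_i>n_{i-1}$ with the
following property: \eqref{eq:final} holds for every potential, on any space
containing $H_i$, which obeys the envelope and equals $B^{(i)}$ for $|n|\le
n_i$. This completes the step.

The completion of $\bigcup H_i$ is separable and infinite-dimensional, so we may
identify it with $H$. Each sequence $B_n^{(i)}$ is eventually constant in $i$.
Its limit $B_n$ has finite rank and $\|B_n\|\le\eps_{|n|}\to0$. Thus $\J-\J_0$
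is compact and $\sigma_{ess}(\J)=[-2,2]$.

The operator $\J$ satisfies \eqref{eq:final} for all $i$. Hence, for every
vector $f=\delta_n\otimes h$ of an orthonormal basis of $\ell^2(\mathbb Z,H)$,
the measure $\mu_f$ has neither an a.c.\ part nor atoms in $[-2,2]$. The
spectrum outside this interval is discrete, and the theorem follows.
\end{proof}

\end{document}
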